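\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\dd}{\mathbf d}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title[Pointwise Fatou theorem and its converse]{Pointwise Fatou theorem and its converse for positive eigenfunctions on Gromov hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in terms of boundary measures, the points at which the quotient of two positive eigenfunctions of the Laplace-Beltrami operator has a given finite admissible limit. The manifold is only assumed to be Gromov hyperbolic with bounded geometry, and the common eigenvalue to lie outside the spectrum. On harmonic manifolds of purely exponential volume growth, and so on harmonic $NA$ groups, we also treat the bottom of the spectrum, where the strong derivative has to be replaced by a logarithmic derivative. In variable negative curvature, under bounds on the curvature tensor and its derivatives, a positive harmonic function has admissible limit $L$ at a point exactly when its boundary measure has strong derivative $L$ there with respect to harmonic measure. These results extend a theorem of Ray and Sarkar.
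\end{abstract}
\maketitle

\section{Introduction}
All measures in this article are real Borel measures with locally finite total variation. We are concerned with the problem of reading off the behavior of a positive eigenfunction at one prescribed boundary point from its boundary measure. For harmonic functions on the upper half plane this was done by Fatou in one direction and by Loomis \cite{L} in the other. To pass to the half space $\R^{l+1}_+$, Ramey and Ullrich used the following notion: a measure $\mu$ on $\R^l$ has strong derivative $L$ at $x_0$ if $\mu(x_0+rB)/|rB|\to L$ as $r\to0$, for each ball $B$.

\begin{theorem}[{\cite[Theorem 2.2]{RU}}]\label{thRU}
A positive harmonic function on $\R^{l+1}_+$ has nontangential limit $L\in[0,\infty)$ at $x_0$ if and only if its boundary measure has strong derivative $L$ at $x_0$.
\end{theorem}

Brossard and Chevalier \cite{BC} extended this to a class of signed measures, and Logunov \cite{Lo} to elliptic operators on smooth Euclidean domains. Ray and Sarkar obtained an analogue on harmonic $NA$ groups. There $N$ is a group of Heisenberg type of homogeneous dimension $2\rho$, the strong derivative is formed with the balls, dilations and Haar measure of $N$, and cones are replaced by Kor\'anyi's admissible domains. We write $\LL$ for the Laplace-Beltrami operator.

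\begin{theorem}[{\cite[Theorem 4.2]{RS}}]\label{thRS}
Let $\beta>0$, and let $u$ be a positive solution of $\LL u=(\beta^2-\rho^2)u$ on a harmonic $NA$ group, with boundary measure $\mu$. Let $n_0\in N$ and $L\in[0,\infty)$. If $a^{\beta-\rho}u(n,a)$ tends to $L$ in one admissible domain at $n_0$, then $\mu$ has strong derivative $L$ at $n_0$. Conversely, if $\mu$ has strong derivative $L$ at $n_0$, then this function tends to $L$ in every admissible domain at $n_0$.
\end{theorem}

Dewan later showed that convergence along a sector suffices for admissible convergence on these groups \cite{D1}. He also proved an almost everywhere Fatou theorem on nonpositively curved harmonic manifolds, under a doubling hypothesis \cite[Theorem 1.4]{D2}. All of these results require $\beta>0$, although positive eigenfunctions exist for $\beta=0$ as well. For $\beta=0$ there are almost everywhere results, beginning with Sj\"ogren \cite{Sj}, and the same is true in variable negative curvature by the work of Anderson and Schoen \cite{AS} and Ancona \cite{An1}. We do not know of an earlier pointwise characterization in either situation.

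We remove both the restriction $\beta>0$ and the group structure. Let $M$ be a Gromov hyperbolic manifold of bounded geometry, and let $B(\eta,r)$ denote the visual balls in its boundary. A measure $\mu$ has strong derivative $L$ at $\xi$ with respect to $\nu$ if $\mu(B(\eta,r))/\nu(B(\eta,r))\to L$ whenever $r\to0$ and $\eta$ stays within distance $O(r)$ of $\xi$. The mean derivative is the variant in which the masses of the balls are first averaged over the radii between $r$ and $2r$. Precise definitions are in Section 2.

Theorem \ref{main} gives a necessary and sufficient condition for $u/v$ to have admissible limit $L$ at $\xi$, where $u$ and $v$ are arbitrary positive eigenfunctions with the same eigenvalue outside the spectrum. Theorem \ref{regular} shows that this condition reduces to the existence of the mean derivative when $v$ satisfies a simple inequality at $\xi$, and, if the boundary is a nontrivial continuum, only then. There are two main consequences.

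The first (Theorem \ref{harmonic}) covers all positive eigenfunctions on harmonic manifolds of purely exponential volume growth. Let $\varphi_\beta$ be the spherical function and $m$ the visibility measure. For $\beta>0$, the function $u/\varphi_\beta$ has admissible limit $L<\infty$ at $\xi$ if and only if $\mu$ has strong derivative $L$ there. For $\beta=0$ this is false. Instead, the radial limit and the admissible limit of $u/\varphi_0$ both exist exactly when
\begin{equation}\label{logder}
\lim_{r\to0}\frac1{\log(1/r)}\int_r^1\frac{\mu(B(\xi,s))}{m(B(\xi,s))}\,\frac{ds}s
\end{equation}
exists in $[0,\infty]$, and the three limits agree.

The second (Theorem \ref{variable}) is the analogue of Theorem \ref{thRU} for harmonic functions, with harmonic measure in place of Lebesgue measure. With the mean derivative it holds whenever $M$ has a spectral gap. With the strong derivative it holds on simply connected manifolds of pinched negative curvature whose curvature tensor has bounded derivatives, for instance on the universal cover of any closed negatively curved manifold.

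Theorems \ref{thRU} and \ref{thRS} are proved by dilating the boundary measure. As $M$ has no dilations, we use instead a quantitative form of the uniqueness of the boundary measure (Lemma \ref{inversion}). From \cite{RU,RS} we keep the use of normal families and unique continuation. The potential theory rests on Ancona's inequality. The H\"older estimate in Lemma \ref{naim} is of a known type and its proof follows the oscillation argument of \cite{AS}. A further difficulty in variable curvature is to show that thin visual annuli have small measure (Lemma \ref{thin}). There we use derivatives of high order to make up for the lack of conformality, an idea familiar from Yomdin's work \cite{Y}.

The letters $c$ and $C$ stand for positive constants that may differ from line to line, and subscripts indicate parameters on which they depend. We write $F\asymp G$ if $cG\le F\le CG$.

Section 2 contains the geometric background, the kernel estimates and the definitions. Section 3 contains the auxiliary lemmas, and the theorems are stated and proved in Section 4.

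\section{Preliminaries on Gromov hyperbolic manifolds}
From now on $M$ is a complete, connected, noncompact, Gromov hyperbolic Riemannian manifold of dimension at least two. It has bounded geometry, that is, bounded sectional curvature and positive injectivity radius. We denote the distance by $d$, open balls by $D(x,R)$ and minimizing segments by $[x,y]$. We fix $o\in M$ and put
\[
|x|=d(o,x),\qquad (x|y)_z=\tfrac12\big(d(x,z)+d(y,z)-d(x,y)\big),\qquad (x|y)=(x|y)_o.
\]
The Gromov product is extended to $\overline M=M\cup\partial M$ as a lower limit. There is $\delta>0$ with the following properties \cite[Chapter III.H]{BH}. The corresponding upper limit is larger by at most $\delta$, and
\begin{equation}\label{hyp}
(a|a'')_z\ge\min\{(a|a')_z,(a'|a'')_z\}-\delta,\qquad a,a',a''\in\overline M.
\end{equation}
Geodesic triangles are $\delta$-thin, and $d(z,[x,y])\le(x|y)_z+\delta$. The point of $[x,y]$ at distance $(y|z)_x$ from $x$ is within $\delta$ of both $[x,z]$ and $[y,z]$. We shall also use the identity
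\begin{equation}\label{base}
(y|y')_z=(y|y')+|z|-(z|y)-(z|y'),
\end{equation}
and the fact that, by the triangle inequality, $[y,y']$ has a unit speed parametrization $z(s)$ with
\begin{equation}\label{segment}
d(x,z(s))\ge(y|y')_x+|s|.
\end{equation}

A \emph{visual quasi-metric} is a function $\dd(\xi,\eta)\asymp e^{-(\xi|\eta)}$ on $\partial M\times\partial M$ such that $\dd^\varepsilon$ is a metric for some $\varepsilon>0$. Such functions exist \cite[Chapter III.H]{BH}. We fix one and put $B(\xi,r)=\{\eta\mid\dd(\xi,\eta)<r\}$. For $s\le1$,
\begin{equation}\label{packing}
\text{an $s$-separated subset of $B(\xi,As)$ has at most $C_A$ points.}
\end{equation}
Indeed, the points at distance $\log(1/s)+C$ from $o$ on rays to these boundary points are $1$-separated and lie in a ball whose radius is bounded in terms of $A$.

Let $\lambda_0$ be the bottom of the $L^2$-spectrum of $-\LL$. A \emph{$\lambda$-eigenfunction} is a solution of $\LL u+\lambda u=0$. Positive ones exist only for $\lambda\le\lambda_0$, and by bounded geometry they satisfy Harnack's inequality on balls of any fixed radius, uniformly in the centre. For $\lambda<\lambda_0$, let $G$ be the Green function of $-\LL-\lambda$. It is symmetric, and $G(x,y)\ge c$ if $d(x,y)\le3$. Ancona's theorem (\cite{An1}, \cite[Chapter V]{An2}; see also \cite{KL}) says that
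\begin{equation}\label{ancona}
G(x,y)\asymp G(x,z)G(z,y)\qquad\text{if } z\in[x,y],\ d(x,z)\ge1,\ d(z,y)\ge1,
\end{equation}
and that the Martin compactification of $\LL+\lambda$ is $\overline M$.

A simply connected noncompact manifold is \emph{harmonic} if its volume density in polar coordinates is a function $\mathcal A(r)$ of the radius alone. It has \emph{purely exponential volume growth} if $\mathcal A(r)\asymp e^{2\rho r}$ for $r\ge1$, where $\rho>0$. The known examples are the harmonic $NA$ groups and the real hyperbolic spaces. We need the following facts about such manifolds, for which we refer to \cite[Sections 2--5]{BKP}. The curvature is bounded, there are no conjugate points, and $\mathcal A'/\mathcal A\to2\rho$. The manifold is Gromov hyperbolic and its geodesic flow is Anosov \cite{Kn}. Also $\lambda_0=\rho^2$ \cite{PS}. Let $\BB_\eta$ be the Busemann function of $\eta$ vanishing at $o$. The unit sphere of $T_xM$ is homeomorphic to $\partial M$ by radial projection. Let $m_x$ be the image of its normalized measure, and put $m=m_o$. Then
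\begin{equation}\label{spherical}
\frac{dm_x}{dm}(\eta)=e^{-2\rho\BB_\eta(x)},\qquad
\int e^{-(\rho+\beta)\BB_\eta(x)}\,dm(\eta)=\varphi_\beta(|x|),\quad\beta\in\mathbb C,
\end{equation}
where $\varphi_\beta$ depends only on $\mathcal A$ and $\beta$. The integrand is a $(\rho^2-\beta^2)$-eigenfunction of $x$. The mean of any $(\rho^2-\beta^2)$-eigenfunction $w$ over the sphere of radius $R$ about $x$ equals $\varphi_\beta(R)w(x)$. We also write $\varphi_\beta$ for the function $\varphi_\beta(|\cdot|)$ on $M$.

We work in either of two settings, each with its own kernel $g$.
\begin{enumerate}
\item[(I)] $\lambda<\lambda_0$ and $g=\min\{G,1\}$.
\item[(II)] $M$ is harmonic of purely exponential volume growth, $\lambda=\rho^2-\beta^2$ with $\beta\ge0$, and $g(x,y)=e^{-(\rho+\beta)d(x,y)}$.
\end{enumerate}
The letter $\kappa$ denotes a positive constant depending on $M$ and $\lambda$, which we decrease when necessary.

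\begin{lemma}\label{size}
We have $g(x,x)=1$ and $g(x,y)\le Ce^{-\kappa d(x,y)}$. Moreover, $g(x',y)\asymp g(x,y)$ if $d(x,x')\le1$, and $g(x,y)\asymp g(x,z)g(z,y)$ if $z\in[x,y]$. If $x,y,z\in M$ are arbitrary and $p\in[x,y]$ satisfies $d(x,p)=(y|z)_x$, then
\begin{equation}\label{tripod}
g(x,z)g(z,y)\asymp g(x,y)g(z,p)^2,\qquad \frac{g(y,z)}{g(x,z)}\asymp\frac{g(x,y)}{g(x,p)^2}.
\end{equation}
In setting {\rm(I)} we also have
\begin{equation}\label{agmon}
\int_Me^{2\kappa d(x,z)}g(x,z)^2\,dz\le C,
\end{equation}
and $G(x,y)\asymp g(x,y)$ for $d(x,y)\ge1$.
\end{lemma}
\begin{proof}
In setting (I) we use Agmon's method \cite{Ag}. Let $\chi$ be the indicator function of $D(x,1/2)$ and let $w=(-\LL-\lambda)^{-1}\chi\in W^{1,2}(M)$. Take $\kappa^2<\lambda_0-\lambda$ and $E=e^{\kappa\min\{d(x,\cdot),R\}}$. Testing the equation for $w$ against $E^2w$ gives
\[
(\lambda_0-\lambda)\|Ew\|_2^2\le\int\big(|\nabla(Ew)|^2-\lambda E^2w^2\big)=\int\big(E^2w\chi+|\nabla E|^2w^2\big).
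\]
The right side is at most $C\|Ew\|_2+\kappa^2\|Ew\|_2^2$, so $\|Ew\|_2\le C$ for all $R$. Outside $D(x,1)$ we have $w\asymp G(x,\cdot)$ by Harnack's inequality. This gives (\ref{agmon}) and, by Harnack's inequality again, $G(x,y)\le Ce^{-\kappa d(x,y)}$ for $d(x,y)\ge1$. The assertions preceding (\ref{tripod}) now follow from Harnack's inequality and (\ref{ancona}). In setting (II) they are obvious. Finally, $p$ is within $\delta$ of all three sides of the triangle, so $g(a,b)\asymp g(a,p)g(p,b)$ for any two of its vertices $a,b$. This gives (\ref{tripod}).
\end{proof}

\begin{lemma}\label{exit}
In setting {\rm(I)}, let $t\ge0$ and $k\ge2$, and let $\Omega$ be a smooth domain with $\overline D(x,t+k)\subset\Omega$ and $\overline\Omega\subset D(x,t+k+1)$. Let $\omega_y$ be its harmonic measure at $y$ for the operator $\LL+\lambda$. Then
\[
\int g(z,p)\,d\omega_y(z)\le Ce^{-2\kappa k}g(y,p),\qquad y,p\in\overline D(x,t).
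\]
\end{lemma}
\begin{proof}
Put $Z=M\setminus D(x,t+k-1)$ and $\Pi=\int_ZG(\cdot,z)g(z,p)\,dz$. This is a continuous supersolution, and $\Pi\ge cg(\cdot,p)$ on $\partial\Omega$. By the maximum principle the integral in the statement is at most $C\Pi(y)$. Let $l=d(y,p)$, and for integers $0\le j\le l$ let $p_j\in[y,p]$ be at distance $j$ from $y$. Since triangles are thin, $d(x,p_j)\le t-\min\{j,l-j\}+2\delta$. Hence (\ref{tripod}) and (\ref{agmon}) give
\[
\frac{\Pi(y)}{g(y,p)}\le C\sum_j\int_Zg(z,p_j)^2\,dz\le C\sum_je^{-2\kappa(k+\min\{j,l-j\})}\le Ce^{-2\kappa k}.\qedhere
\]
\end{proof}

Following Na\"{\i}m \cite{Na}, we consider the symmetric kernel
\[
\Theta(x,y)=\frac{g(x,y)}{g(o,x)g(o,y)}.
\]
In setting (II) it equals $e^{2(\rho+\beta)(x|y)}$.

\begin{lemma}\label{naim}
The kernel $\Theta$ extends to a positive continuous function on the set of $(a,b)\in\overline M\times\overline M$ with $(a|b)<\infty$. With constants independent of $o$,
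\begin{equation}\label{holder}
|\log\Theta(a,b)-\log\Theta(a,b')|\le Ce^{-\kappa((b|b')-(a|b))}\qquad\text{if }(b|b')\ge(a|b)+3\delta.
\end{equation}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{cross}
\Big|\log\frac{g(x,y)g(x',y')}{g(x,y')g(x',y)}\Big|\le Ce^{-\kappa(y|y')_x}\qquad\text{if }d(x,x')\le1.
\end{equation}
By Lemma \ref{size} we may assume that $T=(y|y')_x$ is large.

Consider setting (I). Then $g=G$ at the four pairs in (\ref{cross}). The functions $H=G(\cdot,y)/G(x,y)$ and $H'=G(\cdot,y')/G(x,y')$ are positive eigenfunctions on $D(x,T)$. For $z\in D(x,T-1)$, (\ref{hyp}) gives $|(z|y)_x-(z|y')_x|\le\delta$, so $Q=H'/H\asymp1$ there by (\ref{tripod}).

Let $k$ be a large constant and $1\le t\le T-k-2$. Let $\Omega$ be as in Lemma \ref{exit}, and let $p\in[x,y]$ be at distance $t$ from $x$. For $z\in D(x,t)$ we have $(x|z)_p\ge d(p,z)/2\ge(z|y)_p/2$. As $(x|y)_p=0$, it follows from (\ref{hyp}) that $(z|y)_p\le2\delta$, and so $H(z)\le Cg(z,p)H(p)$. By Lemma \ref{exit}, if $k$ is large enough, the Green function of $\Omega$ satisfies
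\[
G_\Omega(z,p)=G(z,p)-\int G(\cdot,p)\,d\omega_z\ge\tfrac12g(z,p),\qquad z\in D(x,t).
\]
Now let $w\ge0$ be an eigenfunction on $D'=D(x,t+k+1)$. Then $w\ge cw(p)$ on $D(p,1)$, and hence $w\ge cw(p)G_\Omega(\cdot,p)$ on $\Omega\setminus D(p,1)$. Therefore $w/H\ge cw(p)/H(p)$ on $D(x,t)$. Applying this to $(\sup_{D'}Q)H-H'$ and to $H'-(\inf_{D'}Q)H$ and adding, we get
\[
\osc_{D(x,t)}Q\le(1-c)\osc_{D(x,t+k+1)}Q.
\]
Since $Q(x)=1$, iteration proves (\ref{cross}).

Consider setting (II). Write a normal Jacobi field $J$ with $J(0)=0$ as a sum $J^s+J^u$ of a stable and an unstable field. Because the curvature is bounded, each summand satisfies $|Y'|\le C|Y|$ (see \cite{Eb}). Also $|J^s(0)|=|J^u(0)|$. The Anosov property therefore gives $|J(t)|\ge ce^{\kappa t}|J'(0)|$ for all $t$ larger than a constant. By (\ref{segment}), the radial projection of $[y,y']$ to the unit sphere at $x$ has length at most $Ce^{-\kappa T}$. This bounds the gradient of $d(\cdot,y)-d(\cdot,y')$ at $x$. The same bound holds along $[x,x']$, and (\ref{cross}) follows.

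Now let $a,b,b'\in M$ with $(b|b')>(a|b)+\delta$. Then $(a|b')\le(a|b)+\delta$ by (\ref{hyp}). For $z\in[o,a]$ we have $(z|b)\le\min\{|z|,(a|b)\}$, and similarly for $b'$. Thus (\ref{base}) gives
\[
(b|b')_z\ge(b|b')-(a|b)+\big||z|-(a|b)\big|-\delta.
\]
Summing (\ref{cross}) over unit steps along $[o,a]$ proves the inequality in (\ref{holder}) for these points. By symmetry and the Cauchy criterion, $\log\Theta$ extends continuously, and the inequality passes to the limit.
\end{proof}

In setting (II) the lemma shows that the Gromov product is continuous on $\overline M\times\overline M$. In particular $2(x|\eta)=|x|-\BB_\eta(x)$.

\begin{lemma}\label{volume}
In setting {\rm(II)}, $\dd(\xi,\eta)=e^{-(\xi|\eta)}$ is a visual quasi-metric. For this choice $m(B(\xi,r))$ does not depend on $\xi$, and
\[
\lim_{r\to0}r^{-2\rho}m(B(\xi,r))=c_M\in(0,\infty).
\]
Moreover, $\varphi_\beta(t)\asymp e^{(\beta-\rho)t}$ for $\beta>0$, and $\varphi_0(t)\asymp(1+t)e^{-\rho t}$.
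\end{lemma}
\begin{proof}
For the first assertion we argue as in \cite{NS}. Suppose that $s=\dd(\eta,\eta')/\dd(\xi,\eta)\le1$. Then $\dd(\xi,\eta')\le e^{Cs^\kappa}\dd(\xi,\eta)$, by (\ref{holder}) for small $s$ and by (\ref{hyp}) otherwise. If $\varepsilon\le\min\{\kappa,1/(2C)\}$, then $e^{\varepsilon Cs^\kappa}\le1+s^\varepsilon$. So $\dd^\varepsilon$ is a metric.

By (\ref{spherical}), the Laplace transform of the distribution of $\eta\mapsto(x|\eta)$ under $m$ depends only on $|x|$. Letting $x\to\xi$, we see that $F(S)=m\{\eta\mid(\xi|\eta)>S\}$ depends neither on $\xi$ nor on $o$. It is positive because $m$ has full support. Let $x$ be the point at distance $t$ from $o$ on the ray to $\xi$. Then $(o|\xi)_x=0$ and
\[
(\xi|\eta)_x=(\xi|\eta)-t+(o|\eta)_x,\qquad\frac{dm_x}{dm}(\eta)=e^{2\rho t-4\rho(o|\eta)_x}.
\]
If $(\xi|\eta)_x>S\ge3\delta$, then (\ref{holder}) with base point $x$ gives $0\le(o|\eta)_x\le\epsilon_S:=Ce^{-\kappa S}$. Computing $F(S)$ with base point $x$, we obtain
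\[
e^{2\rho t-4\rho\epsilon_S}F(S+t)\le F(S)\le e^{2\rho t}F(S+t-\epsilon_S).
\]
Hence the upper and lower limits of $e^{2\rho T}F(T)$ as $T\to\infty$ are positive and finite, and their ratio is at most $e^{6\rho\epsilon_S}$. Letting $S\to\infty$ shows that they agree. The estimates for $\varphi_\beta$ follow from
\[
e^{(\rho+\beta)t}\varphi_\beta(t)=\int e^{2(\rho+\beta)(x|\eta)}\,dm(\eta)\asymp\int e^{2(\rho+\beta)\min\{t,(\xi|\eta)\}}\,dm(\eta).\qedhere
\]
\end{proof}

In setting (II) we always use this quasi-metric. Incidentally, the lemma shows that the doubling hypothesis of \cite[Theorem 1.4]{D2} is always satisfied. In both settings we put, for a measure $\sigma$ on $\partial M$,
\[
K(x,\eta)=g(o,x)\Theta(x,\eta)=\lim_{y\to\eta}\frac{g(x,y)}{g(o,y)},\qquad\KK[\sigma](x)=\int K(x,\eta)\,d\sigma(\eta).
\]
These are $\lambda$-eigenfunctions of $x$. In setting (II), $K(x,\eta)=e^{-(\rho+\beta)\BB_\eta(x)}$.

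\begin{lemma}\label{martin}
\begin{enumerate}
\item[(i)] Every positive $\lambda$-eigenfunction equals $\KK[\mu]$ for some positive measure $\mu$ on $\partial M$.
\item[(ii)] For every $\tau>0$ there is $R$ with the following property. For each $x\in M$ there is a positive measure $\omega$ on $\overline D(x,R)$ such that $\int g(x,z)\,d\omega(z)\le\tau$, and $\int w\,d\omega=w(x)$ for all $\lambda$-eigenfunctions $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
In setting (I), (i) follows from Ancona's theorem and (ii) is Lemma \ref{exit} with $t=0$. In setting (II), let $\omega$ be the normalized measure on the sphere of radius $R$ about $x$, divided by $\varphi_\beta(R)$. Lemma \ref{volume} gives $\int g(x,\cdot)\,d\omega\le C/R$, which proves (ii). Exhausting $M$ by concentric balls, we find that the minimal Green function exists and is a constant multiple of $G_\beta(d(x,y))$, where
\[
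G_\beta(r)=\varphi_\beta(r)\int_r^\infty\frac{ds}{\mathcal A(s)\varphi_\beta(s)^2}\asymp e^{-(\rho+\beta)r},\qquad r\ge1.
\]
The function $Y(s)=G_\beta(r+s)/G_\beta(r)$ solves $Y''+(\mathcal A'/\mathcal A)(r+s)Y'+\lambda Y=0$. As $r\to\infty$ these functions form a normal family. Every limit solves $Y''+2\rho Y'+\lambda Y=0$ on $\R$, is comparable to $e^{-(\rho+\beta)s}$ and equals $1$ at $0$. It is therefore $e^{-(\rho+\beta)s}$. Thus the Martin kernels are the functions $K(\cdot,\eta)$, and (i) is Martin's representation theorem.
\end{proof}

The measure $\mu$ in (i) is unique, as Lemma \ref{inversion} will show. We call it the \emph{boundary measure} of the eigenfunction. We can now introduce the notions that appear in our theorems.

\begin{definition}\label{defs}
Let $\xi\in\partial M$ and let $\gamma$ be a geodesic ray from $o$ to $\xi$. Put $x_r=\gamma(\log(1/r))$ for $0<r\le1$, and $x_r=o$ for $r>1$. Let $\mu,\nu$ be positive measures on $\partial M$.
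\begin{enumerate}
\item[i)] A function on $M$ has \emph{admissible limit} $L$ at $\xi$ if, for each $\alpha>0$, it tends to $L$ as $y\to\xi$ within $\Gamma_\alpha(\xi)=\bigcup_{r}D(x_r,\alpha)$.
\item[ii)] The measure $\nu$ is \emph{doubling} if $0<\nu(B(\eta,2r))\le C\nu(B(\eta,r))$ for all $\eta$ and $r$. It has \emph{thin annuli} if, in addition,
\[
\lim_{\epsilon\to0}\,\limsup_{r\to0}\,\sup_{\eta}\frac{\nu\big(B(\eta,e^\epsilon r)\setminus B(\eta,e^{-\epsilon}r)\big)}{\nu(B(\eta,r))}=0.
\]
\item[iii)] The measure $\mu$ has \emph{strong derivative} $L\in[0,\infty)$ at $\xi$ with respect to a doubling measure $\nu$, written $D_\nu\mu(\xi)=L$, if for each $\alpha>0$
\[
\lim_{r\to0}\ \sup_{\eta\in B(\xi,\alpha r)}\Big|\frac{\mu(B(\eta,r))}{\nu(B(\eta,r))}-L\Big|=0.
\]
\item[iv)] The measure $\mu$ has \emph{mean derivative} $L\in[0,\infty)$ at $\xi$ with respect to $\nu$ if for each $\alpha>0$
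\[
\sup_{\eta\in B(\xi,\alpha r)}\Big|\frac1r\int_r^{2r}(\mu-L\nu)(B(\eta,s))\,ds\Big|=o\big(\nu(B(\xi,r))\big),\qquad r\to0.
\]
\item[v)] A positive eigenfunction $v=\KK[\nu]$ is \emph{regular} at $\xi$ if $g(o,x_r)v(x_r)\le C\nu(B(\xi,r))$ for $0<r\le1$.
\end{enumerate}
\end{definition}

None of these notions depends on the choice of $\gamma$. For doubling $\nu$, a strong derivative is clearly a mean derivative. The average in iv) equals $\int\psi_{\eta,r}\,d(\mu-L\nu)$, where
\[
\psi_{\eta,r}=\min\big\{1,\,(2-\dd(\eta,\cdot)/r)_+\big\}.
\]

\section{Some auxiliary results}
We fix $\xi\in\partial M$ and a positive eigenfunction $v=\KK[\nu]$, and put
\[
\Phi(r)=g(o,x_r)^{-2},\qquad W(r)=g(o,x_r)v(x_r),\qquad I(r)=\Phi(r)W(r).
\]
We also set $\Phi(0)=\Theta(\xi,\xi)=\infty$. By Lemma \ref{size} and Harnack's inequality,
\begin{equation}\label{growth}
\Phi(2r)\asymp\Phi(r),\qquad W(2r)\asymp W(r),\qquad\Phi(r)\ge c(s/r)^{2\kappa}\Phi(s)\quad(r\le s\le1).
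\end{equation}
For $r\le1$ we have $(x_r|\eta)=\min\{\log(1/r),(\xi|\eta)\}+O(1)$. So (\ref{tripod}) with $x=o$ gives
\begin{equation}\label{theta}
\Theta(y,\eta)\asymp\Phi(r+\dd(\xi,\eta))\quad\text{for }y\in D(x_r,\alpha),\qquad\Theta(\xi,\eta)\asymp\Phi(\dd(\xi,\eta)),
\end{equation}
with constants depending on $\alpha$. Consequently,
\begin{equation}\label{I}
I(r)=\int\Theta(x_r,\eta)\,d\nu(\eta)\asymp\int\Phi(r+\dd(\xi,\eta))\,d\nu(\eta),\qquad\nu(B(\xi,r))\le CW(r).
\end{equation}
Thus $v$ is regular at $\xi$ exactly when $W(r)\asymp\nu(B(\xi,r))$.

Our first lemma recovers a measure approximately from the values of its integral on a large ball. The point is that the radius does not depend on the centre.

\begin{lemma}\label{inversion}
Given $\tau,T>0$, there is $R$ with the following property. Let $x\in M$, and let $h:\partial M\to[-1,1]$ be a Borel function such that $|h(\eta)-h(\eta')|\le\tau$ whenever $(\eta|\eta')_x\ge T$. Then for every measure $\sigma$,
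\[
\Big|\int hK(x,\cdot)\,d\sigma\Big|\le v(x)\sup_{\overline D(x,R)}\frac{|\KK[\sigma]|}{v}+2\tau\,\KK[|\sigma|](x).
\]
In particular, $\KK[\sigma]=0$ implies $\sigma=0$.
\end{lemma}
\begin{proof}
For $z\in M$ put $H(z)=\sup\{h(\eta)\mid(z|\eta)_x>T+\delta\}$, with $\sup\emptyset=-1$. This function is lower semicontinuous. If $(z|\eta)_x>T+\delta$, then $|H(z)-h(\eta)|\le\tau$ by (\ref{hyp}). Otherwise $K(z,\eta)\le C_Tg(x,z)K(x,\eta)$ by (\ref{tripod}). Choose $R$ and $\omega$ by Lemma \ref{martin}(ii) so that $2C_T\int g(x,\cdot)\,d\omega\le\tau$. Since $\int K(\cdot,\eta)\,d\omega=K(x,\eta)$,
\[
\Big|h(\eta)K(x,\eta)-\int HK(\cdot,\eta)\,d\omega\Big|\le\int|H-h(\eta)|K(\cdot,\eta)\,d\omega\le2\tau K(x,\eta).
\]
The inequality follows on integrating in $\eta$ and using $\int v\,d\omega=v(x)$. For the last assertion take $x=o$ and $h$ continuous, and let $\tau\to0$.
\end{proof}

We call a family $(h_r)_{0<r\le1}$ of real functions on $\partial M$ a \emph{test family} if it has the following three properties. It is uniformly bounded. For some $A$, each $h_r$ vanishes outside $B(\xi,Ar)$. For every $\tau>0$ there is $c>0$ such that $|h_r(\eta)-h_r(\eta')|\le\tau$ whenever $\dd(\eta,\eta')\le cr$.

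Since $\dd^\varepsilon$ is a metric, $F(\dd(\eta_r,\cdot)/r)$ is a test family if $F\in C_c([0,\infty))$ and $\eta_r\in B(\xi,\alpha r)$. This applies to $\psi_{\eta_r,r}$. Further, let $(h_r)$ be a test family and $y_r\in D(x_r,\alpha)$. Then (\ref{holder}) and (\ref{theta}) show that
\begin{equation}\label{tests}
h_r\Big(\frac{\Theta(y_r,\cdot)}{\Phi(r)}\Big)^{\pm1}\qquad\text{and, if $h_r=0$ on $B(\xi,r)$,}\qquad h_r\frac{\Theta(\xi,\cdot)}{\Phi(r)}
\end{equation}
are test families.

\begin{lemma}\label{tents}
Let $\sigma=\mu-L\nu$, where $\mu$ is a positive measure and $L\in[0,\infty)$. As $r\to0$, the condition
\begin{equation}\label{local}
\sup_{\eta\in B(\xi,\alpha r)}\Big|\int\psi_{\eta,r}\,d\sigma\Big|=o(W(r))\quad\text{for every }\alpha>0
\end{equation}
is equivalent to
\begin{equation}\label{weak}
\int h_r\,d\sigma=o(W(r))\quad\text{for every test family }(h_r).
\end{equation}
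\end{lemma}
\begin{proof}
Clearly (\ref{weak}) implies (\ref{local}). Assume (\ref{local}). Taking $\eta=\xi$ and using (\ref{I}) and the positivity of $\mu$, we get $|\sigma|(B(\xi,r))=O(W(r))$. Fix $A$, and let $\mathcal T$ consist of the test families with $0\le h_r\le1$ and $h_r=0$ outside $B(\xi,Ar)$. Then
\[
\ell=\sup_{(h_r)\in\mathcal T}\limsup_{r\to0}\frac1{W(r)}\Big|\int h_r\,d\sigma\Big|
\]
is finite. By passing to positive and negative parts, it is enough to show that $\ell=0$.

Given $(h_r)\in\mathcal T$, choose $c\in(0,1)$ so that $h_r$ oscillates by at most $1/2$ on balls of radius $2cr$. Let $\{\eta_i\}$ be a maximal $cr$-separated subset of $\partial M$. Then $1\le\sum_i\psi_{\eta_i,cr}\le n_*$, where by (\ref{packing}) the number $n_*$ depends only on $M$ and $\dd$. Put
\[
a_i=\frac1{n_*}\inf_{B(\eta_i,2cr)}h_r,\qquad\tilde h_r=h_r-\sum_ia_i\psi_{\eta_i,cr}.
\]
The sum is nonnegative and lies between $(h_r-1/2)/n_*$ and $h_r$. Hence $0\le\tilde h_r\le h_r$ and $\tilde h_r\le1-1/(2n_*)$. If $a_i\ne0$, then $\eta_i\in B(\xi,Ar)$, so the number of nonzero terms is bounded independently of $r$. It follows that $(\tilde h_r)$ is a test family, and by (\ref{local}) that $\int(h_r-\tilde h_r)\,d\sigma=o(W(r))$. Therefore $\ell\le(1-1/(2n_*))\ell$, and $\ell=0$.
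\end{proof}

The next lemma takes the place of the real analyticity used in \cite{RS}.

\begin{lemma}\label{continuation}
Let $y_j\in M$, and let $w_j$ be $\lambda$-eigenfunctions such that $\sup_j\sup_{D(y_j,R)}|w_j|<\infty$ for every $R$. If $\sup_{D(y_j,R)}|w_j|\to0$ for one $R>0$, then the same holds for every $R>0$.
\end{lemma}
\begin{proof}
By \cite{JK}, each $z\in M$ is the centre of a harmonic chart, defined on a fixed Euclidean ball, in which the metric and its inverse are bounded in $C^{1,1/2}$ independently of $z$. Choose $r_0>0$ so that $D(z,r_0)$ lies in the concentric ball of half the radius.

Suppose that $d(z_j,y_j)$ is bounded and that $\sup_{D(z_j,\theta)}|w_j|\to0$ for some $\theta>0$. Read the metrics and the functions $w_j$ in the charts at $z_j$. By Schauder estimates, every subsequence has a further subsequence along which the metrics converge in $C^1$ and the $w_j$ converge locally in $C^2$. The limit solves an elliptic equation with $C^1$ coefficients and vanishes near the origin. It therefore vanishes identically \cite{AKS}. Thus $\sup_{D(z_j,r_0)}|w_j|\to0$. Since the points $z_j$ are at our disposal, the assertion for a radius $R$ implies the assertion for $R+r_0/2$.
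\end{proof}

We now turn to variable negative curvature. We say that $M$ satisfies (H) if it is simply connected, its sectional curvature lies in $[-\Lambda^2,-1]$ for some $\Lambda\ge1$, and each covariant derivative of its curvature tensor is bounded. The Gromov product is then continuous on $\overline M\times\overline M$, and $e^{-(\xi|\eta)}$ is a metric on $\partial M$ \cite{Bo}. Under (H) we take this metric as $\dd$. We show that visual spheres have holes at many scales.

\begin{lemma}\label{porous}
Assume {\rm(H)}. There are constants $s_*\ge1$ and $c,C>0$ with the following property. If $0<r=\dd(\zeta,\eta)\le e^{-1}$ and $s_0\ge s_*$, then there are $s\in[s_0,2s_0]$ and $\eta'\in B(\eta,Cre^{-s})$ such that
\[
|(\zeta|\eta'')-(\zeta|\eta)|\ge ce^{-\Lambda s}\qquad\text{for all }\eta''\in B(\eta',cre^{-s}).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: derivatives of distance functions.} For a $k$-tensor $T$ and a symmetric endomorphism $S$, let $T\cdot S$ be the sum of the $k$ tensors obtained by letting $S$ act in one slot. If $S\ge a\,\mathrm{Id}$, then $\langle T\cdot S,T\rangle\ge ka|T|^2$. By (H), permuting the slots of $\nabla^jh$ changes it by $O(\sum_{1\le i\le j-2}|\nabla^ih|)$, for any smooth function $h$. Also, in normal coordinates on balls of radius $2$, the metric and its inverse have uniformly bounded derivatives of each order \cite{Ei}.

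Let $p=d(y,\cdot)$. We claim that $|\nabla^kp|\le C_k$ on $\{p\ge1\}$ for $k\ge1$. For $k\le2$ this follows from the Hessian comparison theorem, which gives
\begin{equation}\label{hess}
\mathrm{Id}\le\nabla^2p+dp\otimes dp\le C\,\mathrm{Id}.
\end{equation}
Let $k\ge3$ and $T=\nabla^kp$, and assume the claim for lower orders. Differentiating $|\nabla p|^2=1$ a total of $k$ times gives $\nabla_{\nabla p}T+T\cdot\nabla^2p=O(1)$. Differentiating it $k-1$ times shows that the contraction of $T$ with $\nabla p$ in any slot is $O(1)$, so that $T\cdot(dp\otimes dp)=O(1)$. By (\ref{hess}), $|T|'\le-k|T|+C$ along the rays from $y$. Since $T$ is bounded on $\{p=1\}$, the claim follows. Passing to the limit, we get the same bounds, and (\ref{hess}), for the Busemann function $\BB_\zeta$.

\emph{Step 2: a flow preserving the Gromov product.} Put
\[
q=\tfrac12(|\cdot|-\BB_\zeta)=(\cdot|\zeta),\qquad f=\tfrac12(|\cdot|+\BB_\zeta),\qquad V=\nabla f.
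\]
Then $q,f\ge0$, the function $f$ is convex, $\langle\nabla q,V\rangle=0$, and $|V|^2+|\nabla q|^2=1$. We have $|\nabla q(z)|=\sin(\vartheta/2)$, where $\vartheta$ is the angle at $z$ between the directions to $o$ and $\zeta$. In constant curvature $-b^2$ the half angle formula gives $\sin^2(\vartheta/2)=e^{-bf}\sinh(bq)/\sinh(b(q+f))$. By angle comparison,
\begin{equation}\label{angle}
(1-e^{-2\Lambda q})e^{-2\Lambda f}\le|\nabla q|^2\le e^{-2f}.
\end{equation}
On $\{f\ge1\}$, the derivatives of $f$ and $q$ of each positive order are bounded by Step 1, and (\ref{hess}) gives
\begin{equation}\label{convex}
\nabla^2f+df\otimes df\ge\mathrm{Id}-dq\otimes dq\ge|V|^2\,\mathrm{Id}\ge\tfrac12\,\mathrm{Id}.
\end{equation}

For $t\ge1$, let $\pi_t:\{f\ge t\}\to\{f=t\}$ be the projection along the integral curves of $V$. It preserves $q$. The flow of $V/|V|^2$ permutes the level sets of $f$, and by (\ref{convex}) it expands their tangent vectors at exponential rate at least $1$. Hence $\|d\pi_t(z)\|\le e^{t-f(z)}$.

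Suppose that $y,y'\in M$ and $(y|y')>q(y)+t+\delta$. Every $z\in[y,y']$ satisfies $(y|z)\ge(y|y')$, and so $q(z)\le q(y)+\delta$ by (\ref{hyp}). As $f=|\cdot|-q$, it follows from (\ref{segment}) that $[y,y']\subset\{f>t\}$ and
\begin{equation}\label{proj}
d(\pi_ty,\pi_ty')\le2e^{q(y)+t+\delta-(y|y')}.
\end{equation}
Thus $\pi_t$ extends continuously to $\partial M\setminus\{\zeta\}$. The extension preserves $q$ and satisfies (\ref{proj}) under the same hypothesis. It maps $\partial M\setminus\{\zeta\}$ onto $\{f=t\}$, because the forward integral curve from a point of this level set accumulates at a boundary point where $q$ is finite.

Let $\gamma_\eta$ be the ray from $o$ to $\eta\neq\zeta$. Apply (\ref{proj}) to $y=\eta$ and $y'=\gamma_\eta(q(\eta)+t+\delta+1)$. Here $f(y')\le t+2\delta+1$ by (\ref{hyp}), so $d(y',\pi_ty')\le C$. We obtain
\begin{equation}\label{near}
d\big(\pi_t\eta,\gamma_\eta(q(\eta)+t)\big)\le C.
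\end{equation}

\emph{Step 3: choice of the scale.} Let $\eta$ be as in the statement, so that $q(\eta)=\log(1/r)\ge1$. The points $\pi_t\eta$ lie on one integral curve $z(s)$ of $V$, which we normalize by $f(z(0))=3$. By (\ref{angle}), $s+2\le f(z(s))\le s+3$ for $s\ge0$. Put
\[
N_j(s)=\sup_{D(z(s),1)}|\nabla^j(q-q(\eta))|,\qquad j\ge0.
\]
Then $N_1(s)\ge ce^{-\Lambda s}$ by (\ref{angle}).

Fix an integer $k>4\Lambda+2$, and let $T=\nabla^kq$ and $E=\sum_{j=1}^{k-1}|\nabla^jq|$. Differentiating $\langle\nabla q,V\rangle=0$ a total of $k$ times and $k-1$ times, we get respectively
\[
\nabla_VT+T\cdot\nabla^2f=O(E),\qquad T\cdot(df\otimes df)=O(E).
\]
By (\ref{convex}), $|T|'\le-\frac k2|T|+C_1E$ along the integral curves of $V$ in $\{f\ge1\}$, for some $C_1\ge1$. Since $f$ is convex, the backward flow of $V$ carries $D(z(s),1)$ into $D(z(s'),1)$ for $0\le s'\le s$. Hence
\begin{equation}\label{duhamel}
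N_k(s)\le e^{-k(s-s_0)/2}N_k(s_0)+C_1\int_{s_0}^se^{-k(s-s')/2}\sum_{j=1}^{k-1}N_j(s')\,ds',\qquad s\ge s_0.
\end{equation}
The interpolation inequality on a Euclidean ball, applied in normal coordinates, gives $C_2\ge1$ with
\[
\sum_{j=1}^{k-1}N_j\le\frac{N_k}{2C_1}+C_2N_0.
\]
Let $c_0=1/(2C_2)$, and suppose that $N_0\le c_0N_1$ throughout $[s_0,2s_0]$. Then $C_1\sum_{j=1}^{k-1}N_j\le N_k$ there. Gronwall's inequality applied to (\ref{duhamel}) gives
\[
ce^{-2\Lambda s_0}\le N_1(2s_0)\le N_k(2s_0)\le Ce^{-(k/2-1)s_0}.
\]
Since $k/2-1>2\Lambda$, this is impossible if $s_0\ge s_*$ and $s_*$ is large. So $N_0(s)>c_0N_1(s)$ for some $s\in[s_0,2s_0]$.

\emph{Step 4: the hole.} Take $z''\in\overline D(z(s),1)$ with $|q(z'')-q(\eta)|=N_0(s)$. The convex set $\overline D(z(s),1)\cap\overline D(z'',c_0/2)$ contains a ball $D(z',c_0/4)$, and on this set
\[
|q-q(\eta)|\ge N_0(s)-\tfrac12c_0N_1(s)\ge\tfrac12c_0N_1(s)\ge ce^{-\Lambda s}.
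\]
Let $t=f(z')\in[s+1,s+4]$ and choose $\eta'\in\partial M\setminus\{\zeta\}$ with $\pi_t\eta'=z'$. Then $|q(\eta')-q(\eta)|\le1$. By (\ref{near}), the rays $\gamma_\eta$ and $\gamma_{\eta'}$ are at bounded distance at time $q(\eta)+s$, so $\dd(\eta,\eta')<Cre^{-s}$. If $\eta''\in B(\eta',cre^{-s})$ with $c$ small, then $\eta''\ne\zeta$, and (\ref{proj}) shows that $\pi_t\eta''\in D(z',c_0/4)$. Since $q(\eta'')=q(\pi_t\eta'')$, the lemma follows.
\end{proof}

A packing argument of the usual kind for porous sets now gives what we need.

\begin{lemma}\label{thin}
If $M$ satisfies {\rm(H)}, then every doubling measure $\nu$ on $\partial M$ has thin annuli.
\end{lemma}
\begin{proof}
Let $r\le e^{-2}$, $\epsilon\le1$ and $E=\{\eta\mid e^{-\epsilon}r\le\dd(\zeta,\eta)\le e^\epsilon r\}$. For integers $l\ge0$ put $r_l=re^{-l}$. Let $E_l$ be the relatively open set of those $\eta\in E$ for which some $\eta'\in B(\eta,C_0r_l)$ satisfies $\dd(\eta',E)\ge c_0r_l$. Here $c_0<C_0$ are fixed multiples of the constants in Lemma \ref{porous}. Given an integer $J$, apply that lemma with $s_0=4^is_*$ for $1\le i\le J$. If $\epsilon$ is small in terms of $J$, the $J$ resulting balls miss $E$. So every point of $E$ belongs to at least $J$ of the sets $E_l$.

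Put $H_l=\{c_0r_l/2<\dd(\cdot,E)<2C_0r_l\}$. For $\eta\in E_l$, the set $H_l\cap B(\eta,2C_0r_l)$ contains $B(\eta',c_0r_l/2)$. By doubling, its measure is at least $c\nu(B(\eta,4C_0r_l))$. Summing over a maximal $4C_0r_l$-separated subset of $E_l$ gives $\nu(E_l)\le C\nu(H_l)$. The sets $H_l$ have bounded overlap and lie in $B(\zeta,Cr)$. Hence
\[
J\nu(E)\le\sum_l\nu(E_l)\le C\sum_l\nu(H_l)\le C\nu(B(\zeta,r)),
\]
where $C$ does not depend on $J$, $\zeta$ or $r$.
\end{proof}

\section{Main theorems}
We begin with the general criterion, in which nothing is assumed about the two positive eigenfunctions. Recall from (\ref{I}) that $I(r)=\int\Theta(x_r,\cdot)\,d\nu$ and $W(r)=g(o,x_r)^2I(r)$.

\begin{theorem}\label{main}
In setting {\rm(I)} or {\rm(II)}, let $u$ and $v$ be positive $\lambda$-eigenfunctions with boundary measures $\mu$ and $\nu$. Let $\xi\in\partial M$, $L\in[0,\infty)$ and $\sigma=\mu-L\nu$. The following are equivalent.
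\begin{enumerate}
\item[(i)] There are $\alpha,\theta>0$ and points $y_j\in\Gamma_\alpha(\xi)$ tending to $\xi$, with $d(y_j,y_{j+1})$ bounded, such that $\sup_{D(y_j,\theta)}|u/v-L|\to0$.
\item[(ii)] The function $u/v$ has admissible limit $L$ at $\xi$.
\item[(iii)] As $r\to0$, condition {\rm(\ref{local})} holds and
\begin{equation}\label{tail}
\Sigma(r):=\int(1-\psi_{\xi,r})\,\Theta(\xi,\cdot)\,d\sigma=o(I(r)).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Assume (i). By Harnack's inequality, Lemma \ref{continuation} applies to $w_j=(u-Lv)/v(y_j)$, and it gives $\sup_{D(y_j,R)}|u/v-L|\to0$ for every $R$. Each admissible domain is covered by the balls $D(y_j,R)$ for a suitable $R$. This proves (ii).

We next show that each of (ii) and (iii) implies both (\ref{weak}) and
\begin{equation}\label{bounded}
\int\Phi(r+\dd(\xi,\cdot))\,d|\sigma|=O(I(r)).
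\end{equation}
Assume (iii). Then (\ref{weak}) holds by Lemma \ref{tents}. By (\ref{theta}),
\[
\Phi(r+\dd(\xi,\cdot))\asymp\Phi(r)\psi_{\xi,r}+(1-\psi_{\xi,r})\Theta(\xi,\cdot).
\]
The integral of the right side is $O(I(r))$ with respect to $\nu$ and $o(I(r))$ with respect to $\sigma$. It is therefore $O(I(r))$ with respect to $\mu$, which gives (\ref{bounded}).

Assume (ii). Then (\ref{bounded}) follows from (\ref{I}), applied to $u$ and to $v$. Let $(h_r)$ be a test family. By (\ref{tests}), so is $\tilde h_r=h_r\Phi(r)/\Theta(x_r,\cdot)$, and
\[
\frac1{W(r)}\int h_r\,d\sigma=\frac1{v(x_r)}\int\tilde h_rK(x_r,\cdot)\,d\sigma.
\]
We may assume that $|\tilde h_r|\le1$ and that $\tilde h_r=0$ outside $B(\xi,Ar)$. Suppose that $\eta\in B(\xi,Ar)$ and $(\eta|\eta')_{x_r}\ge T$. Then $(o|\eta)_{x_r}\le C_A$, and for large $T$, (\ref{hyp}) gives $(o|\eta')_{x_r}\le C_A+\delta$. By (\ref{base}), with the roles of $o$ and $x_r$ exchanged, $\dd(\eta,\eta')\le C_A'e^{-T}r$. Hence, given $\tau>0$, the function $\tilde h_r$ satisfies the hypothesis of Lemma \ref{inversion} at $x_r$, with $T$ independent of $r$. That lemma and (ii) give
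\[
\limsup_{r\to0}\frac1{W(r)}\Big|\int h_r\,d\sigma\Big|\le4L\tau,
\]
and (\ref{weak}) follows.

It remains to show that, given (\ref{weak}) and (\ref{bounded}), condition (ii) is equivalent to (\ref{tail}). Let $y_r\in D(x_r,\alpha)$ be arbitrary and let $A$ be large. Then
\begin{align*}
\frac{(u-Lv)(y_r)}{g(o,y_r)}-\Sigma(r)&=\int\big[\psi_{\xi,Ar}\Theta(y_r,\cdot)-(\psi_{\xi,Ar}-\psi_{\xi,r})\Theta(\xi,\cdot)\big]\,d\sigma\\
&\quad+\int(1-\psi_{\xi,Ar})\big(\Theta(y_r,\cdot)-\Theta(\xi,\cdot)\big)\,d\sigma.
\end{align*}
By (\ref{tests}), the first integrand is $\Phi(r)$ times a test family, so the first integral is $o(I(r))$. For $\dd(\xi,\eta)\ge Ar$, the estimate (\ref{holder}) with $a=\eta$, $b=\xi$, $b'=y_r$ gives
\[
|\Theta(y_r,\eta)-\Theta(\xi,\eta)|\le C_\alpha A^{-\kappa}\Phi(r+\dd(\xi,\eta)).
\]
By (\ref{bounded}), the second integral is $O(A^{-\kappa}I(r))$, with a constant independent of $A$. So the left side is $o(I(r))$. Since $v(y_r)/g(o,y_r)\asymp I(r)$, the equivalence follows.
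\end{proof}

We now determine when a derivative alone decides the matter.

\begin{theorem}\label{regular}
In setting {\rm(I)} or {\rm(II)}, let $v=\KK[\nu]$ be a positive $\lambda$-eigenfunction and let $\xi\in\partial M$.
\begin{enumerate}
\item[(i)] Suppose that $v$ is regular at $\xi$. Let $u=\KK[\mu]$ be a positive $\lambda$-eigenfunction and $L\in[0,\infty)$. Then $u/v$ has admissible limit $L$ at $\xi$ if and only if $\mu$ has mean derivative $L$ at $\xi$ with respect to $\nu$. If $\nu$ has thin annuli, this is also equivalent to $D_\nu\mu(\xi)=L$.
\item[(ii)] Suppose that $v$ is not regular at $\xi$, and that $\partial M$ is connected and has more than one point. Then there is a positive $\lambda$-eigenfunction $u=\KK[\mu]$ such that $u/v$ has a finite admissible limit at $\xi$, but $\mu$ has no mean derivative at $\xi$ with respect to $\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
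We prove (i). Since $W(r)\asymp\nu(B(\xi,r))$, the mean derivative equals $L$ exactly when (\ref{local}) holds. By Theorem \ref{main}, we have to show that (\ref{local}) implies (\ref{tail}). Summing over the integers $j\ge0$ with $2^jr\le1$, and using (\ref{growth}) and (\ref{I}), we get
\[
\sum_jI(2^jr)\le C\sum_j\Phi(2^jr)\nu(B(\xi,2^jr))\le C\int\Phi(r+\dd(\xi,\cdot))\,d\nu\le CI(r).
\]
As $I\ge c$, this shows in particular that $I(r)\to\infty$ as $r\to0$. By (\ref{tests}) and Lemma \ref{tents}, $\Sigma(s)-\Sigma(2s)=o(I(s))$. Also $\Sigma$ is bounded on $[s_0,\infty)$ for each $s_0>0$. Telescoping gives $|\Sigma(r)|\le\tau I(r)+C_\tau$ for every $\tau>0$, which is (\ref{tail}).

Suppose now that $\nu$ has thin annuli and that the mean derivative is $L$. Let $\eta_r\in B(\xi,\alpha r)$ and $\epsilon>0$. There are test families $(h_r^\pm)$ with
\[
\mathbf 1_{B(\eta_r,e^{-\epsilon}r)}\le h_r^-\le\mathbf 1_{B(\eta_r,r)}\le h_r^+\le\mathbf 1_{B(\eta_r,e^\epsilon r)}.
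\]
By (\ref{weak}),
\[
L\nu(B(\eta_r,e^{-\epsilon}r))-o(W(r))\le\mu(B(\eta_r,r))\le L\nu(B(\eta_r,e^\epsilon r))+o(W(r)).
\]
We divide by $\nu(B(\eta_r,r))\asymp W(r)$, and let first $r$ and then $\epsilon$ tend to zero. This gives $D_\nu\mu(\xi)=L$. The reverse implication was noted after Definition \ref{defs}.

We prove (ii). By (\ref{growth}) there are $r_j\to0$ with $\nu(B(\xi,2r_j))\le4^{-j}W(r_j)$. By connectedness we may take points $\eta_j$ with $\dd(\xi,\eta_j)=r_j/2$. From (\ref{I}) we have $I(r)\asymp\int\min\{\Phi(r),\Phi(\dd(\xi,\cdot))\}\,d\nu$, and hence
\begin{equation}\label{monotone}
I(s)\le CI(r),\qquad W(r)\le CW(s)\qquad(r\le s\le1).
\end{equation}
Thus $\mu=\sum_j2^{-j}W(r_j)\delta_{\eta_j}$ is a finite measure. We have $\mu(B(\xi,r_j))>0$ and $\mu(B(\xi,r_j))\ge2^j\nu(B(\xi,2r_j))$, so $\mu$ has no mean derivative at $\xi$. For $u=\KK[\mu]$,
\[
\frac{u(y)}{v(y)}=\sum_j2^{-j}\,\frac{W(r_j)\Theta(y,\eta_j)}{\int\Theta(y,\cdot)\,d\nu}.
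\]
For $y\in D(x_r,\alpha)$, the $j$th fraction is comparable to $W(r_j)\Phi(r+r_j)/I(r)$, which is bounded by (\ref{monotone}). By (\ref{theta}), Fatou's lemma and dominated convergence, the denominator has the admissible limit $\int\Theta(\xi,\cdot)\,d\nu\in(0,\infty]$. So each fraction has a finite admissible limit, and therefore so does the sum.
\end{proof}

On a harmonic manifold of purely exponential volume growth we have $\lambda_0=\rho^2$. The next theorem therefore accounts for all of its positive eigenfunctions.

\begin{theorem}\label{harmonic}
Let $M$ be a harmonic manifold of purely exponential volume growth. Let $\beta\ge0$, let $u$ be a positive solution of $\LL u=(\beta^2-\rho^2)u$ with boundary measure $\mu$, and let $\xi\in\partial M$.
\begin{enumerate}
\item[(i)] If $\beta>0$ and $L\in[0,\infty)$, then $u/\varphi_\beta$ has admissible limit $L$ at $\xi$ if and only if $D_m\mu(\xi)=L$.
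\item[(ii)] If $\beta=0$ and $L\in[0,\infty]$, the following are equivalent.
\begin{enumerate}
\item[(a)] $u(\gamma(t_j))/\varphi_0(t_j)\to L$ for some sequence $t_j\uparrow\infty$ with $t_{j+1}/t_j\to1$.
\item[(b)] $u/\varphi_0$ has admissible limit $L$ at $\xi$.
\item[(c)] The limit {\rm(\ref{logder})} exists and equals $L$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
For $v=\varphi_\beta=\KK[m]$ with $\beta>0$, Lemma \ref{volume} gives $W(r)\asymp r^{2\rho}\asymp m(B(\xi,r))$. It also shows that $m$ has thin annuli. So (i) follows from Theorem \ref{regular}.

For (ii), put $U(y)=e^{\rho|y|}u(y)=\int e^{2\rho(y|\eta)}\,d\mu(\eta)$ and
\[
J(t)=\int e^{2\rho\min\{t,(\xi|\eta)\}}\,d\mu(\eta)=\mu(\partial M)+2\rho\int_0^te^{2\rho s}\mu(B(\xi,e^{-s}))\,ds.
\]
The function $J$ is nondecreasing. By Lemma \ref{volume}, (c) is equivalent to
\begin{equation}\label{J}
\lim_{t\to\infty}\frac{J(t)}{2\rho c_Mt}=L.
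\end{equation}
We have $(\gamma(t)|\eta)\le\min\{t,(\xi|\eta)\}$. Let $S\ge3\delta$. If $(\xi|\eta)\le t-S$, then $(\gamma(t)|\eta)\ge(\xi|\eta)-Ce^{-\kappa S}$ by (\ref{holder}). Otherwise $(\gamma(t)|\eta)\ge t-S-\delta$ by (\ref{hyp}). Hence for each $\tau\in(0,1)$ there is $S_\tau$ such that
\begin{equation}\label{sandwich}
(1-\tau)J(t-S_\tau)\le U(\gamma(t))\le J(t),\qquad t\ge S_\tau.
\end{equation}
Taking $\mu=m$ shows that $e^{\rho t}\varphi_0(t)\sim2\rho c_Mt$. It now follows from (\ref{sandwich}) and the monotonicity of $J$ that (a) implies (\ref{J}), and that (\ref{J}) implies $u(\gamma(t))/\varphi_0(t)\to L$.

Since (b) implies (a), it remains to deduce (b) from (\ref{J}). If $L=\infty$, this follows from the radial limit and Harnack's inequality. Let $L<\infty$ and $y\in D(\gamma(t),\alpha)$. Given $\tau>0$, (\ref{holder}) provides $S=S(\tau,\alpha)$ such that
\[
|U(y)-U(\gamma(t))|\le\tau J(t)+C_\alpha e^{2\rho t}\mu(B(\xi,e^{S-t})).
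\]
The last term is at most $C_{\alpha,S}\big(J(t-S)-J(t-S-1)\big)$, which is $o(t)$ by (\ref{J}). As $\tau$ is arbitrary, $U(y)-U(\gamma(t))=o(t)$, and (b) follows.
\end{proof}

When $\lambda_0>0$, the boundary measure of the harmonic function $1$ is the harmonic measure on $\partial M$ seen from $o$.

\begin{theorem}\label{variable}
Let $M$ be a Gromov hyperbolic manifold of bounded geometry with $\lambda_0>0$, and let $\nu$ be the harmonic measure seen from $o$. Let $u$ be a positive harmonic function with boundary measure $\mu$, and let $\xi\in\partial M$ and $L\in[0,\infty)$.
\begin{enumerate}
\item[(i)] The function $u$ has admissible limit $L$ at $\xi$ if and only if $\mu$ has mean derivative $L$ at $\xi$ with respect to $\nu$.
\item[(ii)] If $M$ satisfies {\rm(H)}, in which case the other hypotheses on $M$ hold automatically, then $u$ has admissible limit $L$ at $\xi$ if and only if $D_\nu\mu(\xi)=L$.
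\end{enumerate}
\end{theorem}
\begin{proof}
We are in setting (I) with $\lambda=0$ and $v=1$, so $I=\Phi^{1/2}$. Let $r\le1$ and $A>1$. We use (\ref{growth}), and split the integral for $I(r/A)$ in (\ref{I}) into the parts inside and outside $B(\xi,r)$. This gives
\[
cA^\kappa I(r)\le I(r/A)\le C\Phi(r/A)\nu(B(\xi,r))+CI(r).
\]
Fixing $A$ large, we get $W(r)\le C\nu(B(\xi,r))$, with a constant independent of $\xi$. So the function $1$ is regular at every point. Moreover $\nu(B(\xi,r))\asymp g(o,x_r)$ uniformly in $\xi$, which shows that $\nu$ is doubling. Theorem \ref{regular} now gives (i). A manifold satisfying (H) is Gromov hyperbolic, has bounded geometry, and has $\lambda_0>0$ by McKean's inequality \cite{Mc}. By Lemma \ref{thin}, $\nu$ has thin annuli, and Theorem \ref{regular} gives (ii).
\end{proof}

\begin{remark}
Theorem \ref{thRS} is contained in Theorems \ref{main} and \ref{regular}. For $M=NA$ we have $\partial M=N\cup\{\infty\}$, and near $n_0$ the function $\dd$ is comparable to the quasi-metric of \cite{RS}. Our boundary measures on $N$ are those of \cite{RS} multiplied by a fixed positive continuous function. The eigenfunction $v=a^{\rho-\beta}$ corresponds to Haar measure, and it is regular at $n_0$ because $W(r)\asymp r^{2\rho}$. By the Arzel\`a-Ascoli theorem, (\ref{weak}) says that the normalized dilates about $n_0$ of the boundary measure in the sense of \cite{RS} converge in weak* to $L$ times Haar measure. By \cite[Lemma 3.2]{RS} and weak* compactness, this means that its strong derivative is $L$. Finally, each Kor\'anyi domain contains a chain of balls as in Theorem \ref{main}(i), and near $n_0$ it lies in some $\Gamma_\alpha(n_0)$.
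\end{remark}

\begin{remark}
The change of derivative at $\beta=0$ cannot be avoided. For $d\mu=(2+\sin\log\dd(\xi,\cdot))\,dm$, Lemma \ref{volume} gives
\[
\frac{\mu(B(\xi,r))}{m(B(\xi,r))}=2+\operatorname{Im}\frac{2\rho\,r^{i}}{2\rho+i}+o(1).
\]
So $\mu$ has no strong derivative at $\xi$, while $\KK[\mu]/\varphi_0$ has admissible limit $2$ there. Replacing $\beta>0$ by $-\beta$ leaves the eigenvalue unchanged and turns the normalization $e^{(\rho-\beta)|y|}u(y)$ into $e^{(\rho+\beta)|y|}u(y)=\int\Theta(y,\cdot)\,d\mu$. As in the proof of Theorem \ref{regular}(ii), the latter always has the admissible limit $\int\dd(\xi,\cdot)^{-2(\rho+\beta)}\,d\mu\in(0,\infty]$.
\end{remark}

\begin{remark}
Two questions are left open. We reach $\lambda=\lambda_0$ only on harmonic manifolds. Also, we do not know whether the bounds on the derivatives of the curvature can be dropped from Theorem \ref{variable}(ii). They enter only through Lemma \ref{thin}. Without them, the characterization by the mean derivative still holds, and a strong derivative still implies an admissible limit.
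\end{remark}

\end{document}
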